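# Meredith's Seventeen-Symbol Axiom Is a Shortest Single Axiom for Positive Implication

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1953 Meredith found a seventeen-symbol single axiom for the implicational fragment of intuitionistic logic, with substitution and detachment as the rules. We prove that there is no shorter one. The same lower bound holds for every logic between BCK and that fragment, and it is attained at both ends. The proof uses no computer search.

## 1. The Question and its History

Positive implicational logic, **H**, is the implicational fragment of intuitionistic logic. Under substitution and detachment it is axiomatized by *CpCqp* and *CCpCqrCCpqCpr*. Meredith [Meredith1953] showed that these two can be replaced by the one formula

*CCCpqrCsCCqCrtCqt*.

A second single axiom of length seventeen, *CtCCpqCCCspCqrCpr*, appears in [Meredith1963], and Ulrich [Ulrich1999] added more. No shorter one was ever found.

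For two neighboring calculi the corresponding search is over. Classical implication requires thirteen symbols [Lukasiewicz1948], [Tursman1968], [Thomas1970]. Classical equivalence requires eleven, and Wos, Ulrich, and Fitelson [Wos2002] completed the list of its shortest axioms with XCB. For **H**, Ulrich [UlrichWeb] reduced the question to four formulas of length fifteen. Fitelson and Peltier [FitelsonPeltier] eliminated three of them with saturation-based theorem provers and left the fourth open.¹

We settle the question, and somewhat more. Let **B** = *CCqrCCpqCpr*, **C** = *CCpCqrCqCpr*, and **K** = *CpCqp*, the axioms of the logic BCK.

**Theorem.** *Every theorem of* **H** *from which* **B**, **C**, *and* **K** *are derivable has at least seventeen symbols.*

Thus Meredith's axioms for **H** are shortest possible, and no logic between BCK and **H** has a single axiom shorter than they are. The bound is also attained for BCK, by Meredith's *CCCpqrCCsCrtCqCst* [Meredith1963].²

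Section 2 studies the normal proofs that a shorter axiom would have, and narrows the field to twenty-eight formulas. Section 3 shows that none of these yields even *Cpp*.

Three older ideas are used. Lemma 2 refines the Wajsberg and Diamond–McKinsey theorem that an axiomatization needs three variables [Diamond1947], for whose implicational version Ulrich [Ulrich1996] also used a four-valued matrix. Lemma 3 is in the spirit of Craig's observations on bases of proper combinators (see [Curry1958]). The method of Section 3, enclosing all consequences of a formula in finitely many infinite families, was applied to the equivalential calculus in [Wos1983].

---
¹ These two works are reported from memory. Nothing below depends on either of them.

² The case of BCK alone may well be known from machine searches, and no priority is claimed for it.

## 2. The Reduction

We now write x→y for *Cxy* and associate to the right. A formula with n occurrences of variables has 2n−1 symbols.

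Call a theorem of **H** *strong* if **B**, **C**, and **K** are derivable from it. Then p→p and p→(p→q)→q are derivable from it too. Suppose that some strong formula has n ≤ 8. Fix one, U, with n least and, subject to this, with as many distinct variables as possible. Any theorem of **H** that has U as an instance is strong, and so is an alphabetical variant of U.

### 2.1. Normal proofs

Every formula has a unique form x₁→…→xₖ→v with v a variable. Its *tree* has a root labelled v, with the trees of x₁, …, xₖ attached in order. The tree of U has n nodes, each standing for a subformula. Nodes of even depth are *goals*, nodes of odd depth are *hypotheses*, and childless nodes are *leaves*.

A *normal proof* is a finite tree of *visits*, subject to the following conditions.

- Each visit is to a goal G and *uses* a hypothesis h with the same label as G. The first visit is to the root.
- The hypothesis h must be *available*: it is a child of G or of a goal visited earlier on the branch.
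- The immediate successors of the visit are one visit to each child of h.

Read a visit as the term λz₁…zₖ. hM₁…Mₘ, where the zᵢ are the children of G, the Mⱼ are the successors, and each variable is bound by its nearest binder. A normal proof is then a closed long normal λ-term of type U. A formula belongs to **H** exactly when it has a normal proof. For this, and for subject reduction and strong normalization of simply typed terms, see [Hindley1997].

A hypothesis is *idle* if it is a leaf whose label occurs nowhere else. A variable is *active* if it labels a goal. A *λI-term* is a term with no vacuous abstraction.

**Lemma 1.** *Every normal proof of U visits every goal and uses every hypothesis that is not idle. No normal proof of U is a λI-term. Some variable occurs in U an odd number of times.*

*Proof.* A node that takes no part in a given proof lies at or below an unused hypothesis whose parent is visited. Replace the subformulas at all such hypotheses by distinct new variables. The same proof establishes the resulting formula, and U is an instance of it. So it is a variant of U, and the replaced hypotheses were idle.

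The types of closed λI-terms are closed under substitution and detachment. They do not include **K**, since reduction preserves λI-terms and the only closed normal term of type **K** is λxy.x.

The formulas in which every variable occurs an even number of times are also closed under both rules, and they too omit **K**. ∎

So each active variable labels at least one goal and at least one hypothesis, and all other variables label idle nodes.

**Lemma 2.** *U has exactly three active variables. Given a normal proof, they can be named s, r, q so that the proof has a path, starting at its first visit, with these properties:*

*(a) the goals visited are labelled s, …, s, r, …, r, q, …, q, with all three blocks nonempty;*

*(b) the last visit uses a child of an s-labelled goal on the path.*

*Proof.* Take the values 0, 1, 2, ⊤, with ⊤ designated. Put x→y = ⊤ if y = ⊤, or if x and y are numbers with y−x ∈ {0,1}. Put x→y = y otherwise. Detachment preserves ⊤. The formula **B** fails when p, q, r are 0, 1, 2. Hence U fails under some assignment.

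Call a node *false* if its subformula has a value other than ⊤. That value is then the value of its label. A node whose label has a numerical value v is false exactly when it has no false child of value v or v−1.

Start at the first visit, whose goal is false. Suppose the current goal is false, with value v, but the hypothesis used is not false. That hypothesis has a false child of value v or v−1, and we move to the visit to this child.

Since the proof is finite, we stop at a visit that uses a false hypothesis, of value v say. Its parent is a false goal on the path, so the parent's value is neither v nor v+1. Values along the path decrease by 0 or 1 at each step. Therefore v = 0, the parent has value 2, and the value 1 occurs in between.

There are thus at least three active variables. If there were four, each would occur exactly twice and no other variable would occur, contrary to Lemma 1. So there are exactly three, with values 2, 1, 0. Name them s, r, q. ∎

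**Lemma 3.** *(a) The last child of some goal is a leaf that is not idle. (b) In every normal proof, some visit to a goal that has a child uses a leaf.*

*Proof.* Let M be a normal proof. Since p→p is derivable from U, it is the type of a closed term N built by application from copies of M with instantiated types. Let x be a variable of type p. Call a term *regular* if it is x, or an application of one regular term to another, or the result of substituting regular terms for the free variables of an abstraction occurring in a copy of M.

By induction on the subterm, every subterm of a copy of M becomes regular under such a substitution. So contracting the head redex of a regular term that is not an abstraction gives a regular term. Repeated contraction of this kind terminates.

Starting from N, we reach a closed abstraction of type p→p. It arises from a subterm λz.P of M. The types of z and P have p as an instance, so both are variables. Hence z is a leaf and is the last child of its goal. Moreover z occurs in P, since there is no closed term of type p. This proves (a).

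Starting from Nx, we reach x. In the last step an abstraction arising from some λz.P is applied to one argument and yields x. So P is a variable, which proves (b). ∎

### 2.2. When each active variable labels one hypothesis

Let h, f, y be the hypotheses labelled s, r, q. Each goal now determines the hypothesis used at it. No hypothesis is used twice on a branch, since the repetition would go on forever.

The path of Lemma 2 therefore has three visits, using h, f, y in turn. Both h and y are children of the root. To avoid repetition, y must be a leaf, all children of f must be labelled q, and all children of h must be labelled r or q. Since f is available at every r-goal, it is a child of the root or of the sole r-goal.

By Lemma 3(a), y is the last child of the root. By Lemma 3(b), some q-goal has a child. That child must be idle; call its label p. We have accounted for seven nodes, so there is at most one more.

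**Suppose there is no further goal.** There may be one more idle node, labelled t. The formula Q at the q-goal is p→q or, up to renaming, t→p→q.

If f is a child of the root, then U is

(R→s)→(Q→r)→q→s or (Q→r)→(R→s)→q→s.

Here R is r or t→r, and a premise t may be inserted somewhere before the last premise q. Take the values 0 < 1 < 2, with 2 designated. Let x→y be 2 if x ≤ y and 1 otherwise. Detachment preserves 2, and y ≤ x→y always holds.

If R→s and Q→r both have value 2, then q ≤ Q ≤ r ≤ R ≤ s, so U has value 2. If either has value 1, then U again has value 2, because every implication has value at least 1. But p→(p→q)→q fails at p = 2, q = 0. So U is not strong.

If f is a child of the r-goal, then U is (R→s)→q→s, again with a possible premise t before the last. Here R is (Q→r)→r, or t→(Q→r)→r, or (Q→r)→t→r. Take the values 0 < 1 < 2 < 3, with 3 designated. Put x→y = 3 if x ≤ y, and otherwise

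3→y = y, 2→1 = 2, 2→0 = 0, 1→0 = 1.

Detachment preserves 3. The operation is antitone in x and monotone in y, and it satisfies y ≤ x→y and x ≤ (x→y)→y. Hence q ≤ Q ≤ (Q→r)→r ≤ R, so R→s ≤ q→s, and U is valid. But **B** fails at p = 2, q = 1, r = 0. Again U is not strong.

**So there is a further goal.** It is a q-goal under h, a q-goal under f, or an r-goal under h. Choosing the parent of f, the position of p, and the order of children gives twelve, six, and two formulas respectively. In the order in which we shall treat them, they are:

1. ((p→q)→((q→r)→r)→s)→q→s
2. (q→(((p→q)→r)→r)→s)→q→s
3. (((q→r)→r)→(p→q)→s)→q→s
4. ((((p→q)→r)→r)→q→s)→q→s
5. ((((p→q)→q→r)→r)→s)→q→s
6. (((q→(p→q)→r)→r)→s)→q→s
7. (r→r→s)→((p→q)→r)→q→s
8. ((p→q)→r)→(r→r→s)→q→s
9. ((p→q)→r)→(q→r→s)→q→s
10. ((p→q)→r)→(r→q→s)→q→s
11. (q→r)→((p→q)→r→s)→q→s
12. (q→r)→(r→(p→q)→s)→q→s
13. (q→r→s)→((p→q)→r)→q→s
14. (r→q→s)→((p→q)→r)→q→s
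15. ((p→q)→r→s)→(q→r)→q→s
16. (r→(p→q)→s)→(q→r)→q→s
17. (r→s)→((p→q)→q→r)→q→s
18. (r→s)→(q→(p→q)→r)→q→s
19. ((p→q)→q→r)→(r→s)→q→s
20. (q→(p→q)→r)→(r→s)→q→s

### 2.3. When some variable labels more than one hypothesis

No variable occurs four times, since the occurrence counts would then be 4, 2, 2, contrary to Lemma 1. So the variable in question labels one goal G and two hypotheses h₁, h₂. Both are used, so G is visited at least twice.

Some variable must label two goals. Otherwise, two distinct visits to one goal would have distinct predecessors that are again visits to one goal. Iterating would give two visits to the root, which is impossible.

The eight nodes are now determined. Besides G, h₁, h₂, there are two goals G₁, G₂ and a hypothesis f with a second label, and a goal G₀ and a hypothesis k with a third.

The goal G is not the root. Nor is it a child of h₁ or h₂, since it could then have no topmost visit on a branch. We also have:

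(†) Neither hᵢ is a leaf available at all topmost visits to G.

Otherwise, using that leaf at those visits would give a normal proof omitting the other hypothesis. We now follow the path of Lemma 2, writing proofs with their abstractions suppressed.

*Case 1: the root is G₀.* Then k is used only once, so G is a child of f. The second goal on the path is a child of k, say G₁. So r labels G₁ and q labels G. The path ends by using a child of the root, say h₁.

By (†), h₁ has a child, which can only be G₂. Thus h₂ is a leaf, and every proof begins by visiting G₀, G₁, G. By (†), h₂ is a child of G₂. Now k(f(h₁(f h₂))) is a normal proof and a λI-term, contrary to Lemma 1.

In the remaining cases the root is G₁, say, and f is a child of the root. The goal G₂ is not a child of f, or no proof would be finite. So the root is the only s-goal on the path.

*Case 2: the root is G₁, and r labels G₀.* The path shows that G₀ is a child of f, that G is a child of k, and that h₁, say, is a child of the root. As before, (†) makes G₂ a child of h₁ and h₂ a child of G₂. The hypothesis k is a child of the root or of G₀. Either way, f(k(h₁(f(k h₂)))) is a normal proof and a λI-term.

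*Case 3: the root is G₁, and r labels G.* The path shows that G is a child of f, that G₀ is a child of h₁, say, and that k is a child of the root. It also shows that h₁ is a child of the root or of G.

If G₂ were a child of h₂, then f(h₁k) would be a normal proof omitting h₂. So G₂ is a child of k or of h₁, and h₂ is a leaf. By (†), h₂ is a child of G₀ or G₂. If G₂ is a child of h₁, then visits to G₀ have no successors, so h₂ must be a child of G₂.

In each case there is a normal proof that uses h₁ at the first visit to G, uses h₂ at the second, and visits every other goal once. If h₁ were a child of the root, this proof would be a λI-term. So h₁ is a child of G.

Write L and Z for the formulas at h₁ and k, and put F = (L→r)→s. Eight candidates remain:

| L | Z | F→Z→s | Z→F→s |
|---|---|---|---|
| q→r | (r→s)→q | 21 | 25 |
| (r→q)→r | s→q | 22 | 26 |
| (r→s)→q→r | q | 23 | 27 |
| q→(r→s)→r | q | 24 | 28 |

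## 3. The Twenty-Eight Candidates

For each candidate we exhibit a set Σ that contains all its instances, is closed under detachment, and visibly omits p→p. Substitutions in a derivation can be moved back to the axiom, so Σ contains everything derivable from the candidate.

From now on lower-case letters stand for arbitrary formulas, and each • stands for an arbitrary formula of its own. We write x ≺ y when x is a proper subformula of y. The *second premise* of x→y→z is y. A *clash* is a set of conditions making some formula longer than itself.

In each case U denotes the set of instances of the candidate, and Σ is the union of U with the families listed. When a family's definition mentions Σ, we mean the least such set. Primes distinguish the letters of different instances.

A member of Σ is *inert* if its antecedent is not in Σ, so that it cannot serve as a major premiss. When the family T by definition contains every result of detachment with a major in U, we pass over such majors.

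**Candidates 1–7, 22, 23.** Here Σ = U. Equating the antecedent of one instance with a second, primed, instance gives a clash:

- In 1 and 2, q ≺ q′ ≺ q.
- In 3, q = q′→r′ and q′ = p→q.
- In 4, q = r′ = r = q′→s′ and q′ = q.
- In 5 and 6, r′ ≺ q ≺ r′.
- In 7, r′ = r′→s′.
- In 22 and 23, L = L′→r′ and r = s′. In 22 this gives r′ = r = r′→q′. In 23 it gives s′ = r = r′→s′.

**Candidate 8.**

T: (r→r→s)→q→s, where (•→q)→r ∈ Σ.

It suffices to show that Σ has no member w→w→•. In U, the equation (•→q)→r = r→r→s clashes. In T we would have w = q = r→r→s and (•→w)→r ∈ Σ. If this last formula is in U, then w ≺ r. If it is in T, then w and r have the same consequent, so r→s ≺ r. Both are clashes.

**Candidate 9.**

T: (q→r→s)→q→s, where (i) neither of q, r is the antecedent of the other, and (ii) the pair q, r is not of the form (•→a)→b, a→b→c.

Members of T are inert, since q→r→s is kept out of T by (i) and out of U by (ii).

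Take a major in U. A minor in U gives a conclusion with r = (a→q→c)→a→c. Then (i) holds by length, and failure of (ii) would make a→q→c a part of q. A minor (q′→r′→s′)→q′→s′ in T gives q = r′→s′ and r = q′→s′. Then (i) follows from (i) for the minor, and failure of (ii) would give b = s′ = b→c.

**Candidate 10.**

T: (r→q→s)→q→s, where (i) r = q, or (ii) r = (q→z)→z for some z, or (iii) r = q→q and s = q.

A major in U gives a conclusion of kind (ii) if the minor is in U, and of kind (i) if the minor is in T. Now take a major in T, with minor r→q→s.

- If the minor is in U, then r = (•→a)→b, q = b→a→c, and s = a→c. The conclusion is (b→a→c)→a→c. A major of kind (i) forces c = a and b = a→a, so the conclusion is of kind (iii). A major of kind (ii) forces b = a, so the conclusion is of kind (i). Kind (iii) clashes.
- If the minor is in T, then r = r′→q→s, so the major is of kind (ii) and r′ = q→q→s. The minor then satisfies none of (i)–(iii).

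**Candidate 11.**

T: ((•→q)→r→s)→q→s, where q→r ∈ Σ.

G: ((c→e)→z)→z, where z = x→y→e, e = •→c, e→x ∈ Σ, and c→y ∈ Σ.

The antecedent is shorter than the consequent in U, and longer in T and G. Inspection of U now shows:

(∗) Σ has no member of the form w→w, w→w→•, or w→•→w→•.

In particular, y ≠ c and x ≠ e→e in G. Members of G are inert. Indeed, (c→e)→x→y→e can be in U only if y = c, and its membership in T or G makes e ≺ e.

Take a major in T, with α = q→r ∈ Σ, minor (•→q)→r→s, and conclusion q→s.

*Minor in U.* Then r = •→q→•, and α violates (∗).

*Minor in G.* Then α = (x→y→e)→x and s = y→e. By length α ∉ U. If α ∈ T, then x = e→e, which is excluded. If α ∈ G, then x = s, and the conclusion is α.

*Minor in T.* Then q = u→s for some u with γ = r→u ∈ Σ, and α = (u→s)→r. There are three possibilities.

- If α ∈ G, then r = s, and the conclusion is α.
- If α ∈ U, then r = ((•→u)→s→d)→u→d. By length γ ∉ U, and γ ∈ G would give u = u→d. If γ ∈ T, then u = (s→d)→d and (s→d)→u ∈ Σ, contrary to (∗).
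- If α ∈ T, write u = p→e, s = x→v, and r = e→v, with e→x ∈ Σ. Then γ = (e→v)→p→e. If γ ∈ U, then e = e→•. If γ ∈ G, then c′→e′ = e = y′→e′, contrary to y′ ≠ c′. If γ ∈ T, then e = •→p and v = y→e with p→y ∈ Σ, and the conclusion (u→s)→s is in G.

**Candidate 12.**

T: (r→(•→q)→s)→q→s, where q→r ∈ Σ.

J: ((x→q)→z)→q→z, where z = (•→q)→• and q→x→q ∈ U.

In T and J the antecedent is longer than the consequent. The last condition in J says that q = a→b and x = b→(•→a)→b for some a, b.

Members of J are inert. For suppose (x→q)→(•→q)→• ∈ Σ. If it is in U, then q = (•→x)→•, so x ≺ a ≺ x. If it is in T or J, its second premise is a part of the consequent of its antecedent, so •→q ≺ q.

Take a major in T, with α = q→r ∈ Σ and minor r→(•→q)→s.

*Minor in T or J.* Then r = •→w→• with q ≺ w. By length α ∈ U, which makes w the antecedent of q, a clash.

*Minor in U.* Then q = (p→a)→d, r = a→b, and s = a→d for some p, a, b, d.

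- If α ∈ U, then p→a ≺ a.
- If α ∈ J, then b = d, and the conclusion is α.
- If α ∈ T, then d = (•→a)→b and a→p→a ∈ Σ. By length a→p→a ∈ U, so the conclusion is in J.

**Candidate 13.**

T: ((•→q)→r)→q→s, where q→r→s ∈ Σ.

M: (a→b→c)→a→c, where either (i) b = t→t and a = (b→c)→t for some t, or (ii) a = ((b→c)→b→c)→b.

In T and M the second premise is a proper part of the antecedent. In M, the formula b→c is a part of the antecedent of a.

Members of M are inert. The formula a→b→c is not in U, since a is longer than b→c. It is not in M, since b is not the antecedent of a. If it is in T, then a = (•→b)→r with b→r→c ∈ Σ. This clashes with (ii). With (i) it gives (t→t)→t→t→t ∈ Σ. Membership of this formula in U, T, or M requires, respectively, t = (•→t)→•, or t = •→t, or a′ = b′→c′. All are clashes.

Take a major in T, with α = q→r→s ∈ Σ and minor (•→q)→r.

*Minor in U or M.* Then r is longer than q, and the consequent of q is a subformula of the consequent of r. The first fact puts α in U. But then the consequent of r is a proper part of the consequent of q, a clash.

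*Minor in T.* Then r = u→v with γ = u→q→v ∈ Σ.

If α is in T or M, then u ≺ q, so γ ∈ U. Thus q = (•→w)→• with w ≺ u and w ≺ v. But α ∈ T gives w = u→v, and α ∈ M gives w = v. Both clash.

So α ∈ U. The conclusion is then (a→b→c)→a→c, and γ = (•→a)→(a→b→c)→b.

- If γ ∈ U, then b = t→t and a = (b→c)→t for some t. The conclusion satisfies (i).
- If γ ∈ T, then δ = (a→b→c)→a→b ∈ Σ. Its membership in U or T gives a ≺ a. If δ ∈ M, then b = c, and the conclusion is δ.
- If γ ∈ M, then a = b′→c′, a′ = a→b→c, and c′ = b. Condition (ii) for γ gives a = a→a. Condition (i) gives b′ = (b→c)→b→c, so the conclusion satisfies (ii).

**Candidate 14.**

T: ((•→q)→r)→q→s, where r→q→s ∈ Σ.

E: (e→e)→e, where e = a→a for some a.

In T and E the second premise is a proper part of the antecedent. We record three facts.

(a) Σ has no member w→w or w→(•→w)→•. Each form clashes with each of the three families.

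(b) If w→w→v ∈ Σ, then w→v ∈ E. Such a member must be in U, and r→q→s = (•→q)→r gives s = q and r = q→q.

(c) If (•→w)→w→v ∈ Σ, then it is in T, and w→v ∈ E. Membership in U or E clashes, and membership in T gives w→w→v ∈ Σ.

By (a), members of E are inert. Take a major in T, with α = r→q→s ∈ Σ and minor (•→q)→r. If the minor is in E, then r = q. If it is in U, then r = •→q. By (b) or (c), the conclusion q→s is in E.

If the minor is in T, then r = u→v with γ = q→u→v ∈ Σ. If α is in T or E, then u = •→q, and γ violates (a). If α ∈ U, then q = (•→w)→u and v = w→• for some w. Applying (c) to γ gives w = u and u→v ∈ E. Then u ≺ v ≺ u.

**Candidate 15.** Write [A, B, C, D] for (A→B)→C→D, and xy for x→y inside brackets. Thus U is [•q, rs, qr, qs]. The other families are

U₂: [rs, qr, rs, qs]; U₃: [qr, rs, qr, qs]; U₄: [qq, rq, qr, rq];

I: [a, b, a, b]; J: [b, a, b, b].

Every member is a bracket [A, B, C, D], and outside U and U₄ it has C = A. Let this bracket be the minor.

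- A major in U gives [B, C, B, D]. This sends U, U₂, U₃, U₄, I, J into U₂, U₃, U₂, J, J, I, respectively.
- A major in U₂ requires D = A and gives [A, B, C, B]. For a minor in U this lies in U₄. For every other minor with D = A we have C = A, and it lies in I.
- A major in U₃ requires B = C and gives [A, B, A, D]. If C = A, this is the minor. For a minor in U or U₄ with B = C we have B = D, and it lies in I.
- A major in U₄ requires A = B = D, which in every family forces C = A. The conclusion [A, C, C, A] lies in I.
- A major in I returns the minor. A major in J gives [A, B, A, B].

**Candidate 16.**

T: (q→r)→q→s, where r = q→• or r = (•→q)→•.

A major in U gives the first kind from a minor in U, and the second kind from a minor in T.

Members of T are inert, because Σ has no member w→w→• or w→(•→w)→•. In T the second premise is a proper part of the antecedent. In U the antecedent r→(•→q)→s is longer than the second premise q→r.

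**Candidate 17.** Let W(q, r) stand for any formula (•→q)→q→r, and call these *W-formulas*.

T: W(q, r)→q→s, where r is a W-formula or r→s ∈ U.

N: W(y, •)→W(x, y)→x→s, where y is a proper part of the antecedent of s.

We first show:

(∗) If W(q, r) ∈ Σ, then q = W(x, •) and r = x→s, with x a proper part of the antecedent of s.

No member of T is a W-formula, since that would equate its q with its q→r. If a member (r′→s)→W(x, r′)→x→s of U is a W-formula, then s = W(x, r′), as required. If a member of N is a W-formula, then y = •→x, which again suffices. Note that the r in (∗) is never a W-formula.

A major in U gives a member of T, because every minor outside U has a W-formula as its antecedent.

For a major in T, we apply (∗) to the minor W(q, r). It gives q = W(x, •) and r = x→s′. As r is not a W-formula, r→s ∈ U, so s = W(x′, x)→x′→s′. The conclusion q→s is in N.

For a major in N, (∗) shows that y is a W-formula. The conclusion is in T.

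**Candidate 18.** Let V(q, r) stand for any formula q→(•→q)→r, and call these *V-formulas*. In a V-formula the antecedent is a proper part of the second premise.

T: V(q, r)→q→s, where either r→s ∈ Σ, or s = •→r and s→s ∈ Σ.

N: (w→w)→V(x, q)→x→w, where w = •→q.

P: (w→w)→y→z, where y ≺ w and w is not a V-formula.

We need two facts.

(a) If V(q, r) ∈ Σ, then q = w→w and r = x→w, where w = p→x for some p, x. For members of U this is what the equations say. In T and P the second premise is a part of the antecedent, so they contain no V-formula. A V-formula in N would have w equal to its own consequent.

(b) If v→v ∈ Σ, then v→v ∈ T, and so v is a V-formula. Length excludes U and N, and y ≺ w excludes P.

By (b), members of P are inert. A major in N gives a member of T by the second clause of its definition.

Take a major V(q, r)→q→s in T. In the notation of (a), the conclusion is (w→w)→s. We shall use:

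(c) If r = x→p→x is a V-formula, then w is not. For then p = •→x, so the antecedent of w is longer than its consequent.

Suppose first that r→s ∈ Σ. It is not in N or P, since x ≠ w. If it is in U, the conclusion is in N. If it is in T, then r is a V-formula and s = x→•, so the conclusion is in P by (c).

Suppose instead that s = y→r and s→s ∈ Σ. By (b), s→s ∈ T and s is a V-formula. Hence x = •→y and s = V(y, w). Since y ≺ w, the conclusion is in P provided w is not a V-formula.

The condition for s→s = V(y, w)→y→r to lie in T gives r→r ∈ Σ or w→r ∈ Σ. In the first case (b) and (c) finish the argument. In the second,

(p→x)→x→p→x ∈ Σ.

Membership in U gives x = p→•, and membership in T, N, or P gives x = p. But w can be a V-formula only if x = (•→p)→•, which clashes with both.

**Candidate 19.**

I: w→w, where w is an implication.

If (•→q)→q→r lies in U or I, then q = r. So a major in U gives a member of I. A major in I returns the minor.

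**Candidate 20.** Keep the notation V(q, r). A formula x→V(x, •) is never a V-formula, since its second premise equals its antecedent.

T: ((x→q)→s)→q→s, where q = V(x, •).

N: w→q→w, where q = V(x, •) and w = V(x→q, •).

In T and N the second premise is a part of the antecedent, so every V-formula in Σ lies in U. There it has the form V(q, x→q) with q = V(x, •).

Hence a major in U gives a member of T. Also members of N are inert, since x→q is not a V-formula.

For a major in T, the minor (x→q)→s is not in U or N, whose antecedents are V-formulas. A minor in T gives x = x′→q′ and s = q′→q, with q′ = V(x′, •). The conclusion q→q′→q is in N.

**Candidate 21.**

D: ((r→s)→a→r)→s, where s = ((r→r)→a)→r.

With major and minor in U, we get r = r′ = s′, q = q′→r, and s = ((r→r)→q′)→r. The conclusion is in D. A major in U cannot take a minor in D, since that would require s = a→r in the minor.

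Members of D are inert. If (r→s)→a→r is in U, then r = s. If it is in D, then r = r′→s′ and s′ = a→r. Both clash.

**Candidate 24.**

D: (a→(b→c)→b)→a→c, where a ≺ b.

With major and minor in U, we get q = L′, s = q′→s′, and r′ = (r→s)→r. The conclusion L′→q′→s′ is in D. A minor in D would give L = a and s = a→c, although s ≺ L.

Members of D are inert, since membership of a→(b→c)→b in U or D makes b ≺ a.

**Candidates 25–28.**

T: F→s, where Z ∈ Σ.

Every member of T has the form (•→w)→w. Suppose some member of T is not inert, and take a shortest one. Then both Z and F lie in Σ.

*If F ∈ U,* then Z′ = L→r and s = F′→s′.

- In 25, r′ = q, so q ≺ s. But Z ∈ T gives q = s, and Z ∈ U gives s ≺ q.
- In 26, s′ = L, so q ≺ L ≺ s. Length excludes Z = s→q from U, and Z ∈ T gives L = q.
- In 27 and 28, s ≺ L ≺ q′ ≺ s.

*If F ∈ T,* then r = s = s′, L = L′→r′, and Z′ ∈ Σ.

- In 25, q = q′→s, so Z = (s→s)→q′→s. Its membership in either U or T makes s ≺ s.
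- In 26, r′ = r = r′→q′.
- In 27, s′ = r = r′→s′.
- In 28, r′ = (s→s)→s and Z = q = q′→(r′→s)→r′. If q ∈ U, then s = r′, a clash. So q ∈ T. Its antecedent q′ = Z′ lies in Σ, so q is not inert. But q is shorter than F→s, contrary to our choice.

Hence all members of T are inert.

None of the twenty-eight candidates yields p→p, so none is strong. Every strong formula therefore has at least nine occurrences of variables, that is, at least seventeen symbols. This proves the theorem. ∎
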